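\documentclass[a4paper]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[arrow,matrix,curve]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\oM}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rat}{\dashrightarrow}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Real}{Re}

\title{Rational maps onto non-uniruled varieties}
\author{Claude}
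\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

The theorem of Kobayashi and Ochiai \cite{KO75} is a birational
statement: a projective variety $X$ admits only finitely many dominant
rational maps onto a given variety $Y$ of general type. We refer to
\cite{Mae83, GP08, BJR26} for versions in which the target varies.

If $Y$ is only assumed not to be uniruled, maps onto $Y$ can move in
families. Such families are understood in two cases. Hanamura
\cite{Han88} proved that families of \emph{birational} self-maps of $Y$
come from an abelian variety that acts on a model of $Y$. Hwang,
Kebekus and Peternell \cite{HKP06} proved that families of surjective
\emph{morphisms} $X \to Y$ come from an abelian variety that acts on a
finite cover of $Y$, \'etale over the smooth locus. The second result
was extended to K\"ahler targets of non-negative Kodaira dimension by
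Hwang and Peternell \cite{HP07}.

The case of dominant rational maps does not reduce to these theorems,
because the points of indeterminacy may move with the map. For example,
let $\rho : B \rat Y$ be the quotient map from an abelian surface to
its smooth Kummer surface. The maps $x \mapsto \rho(x+b)$ form a
two-dimensional family, although by \cite{HKP06} every surjective
morphism onto $Y$ is rigid. Applications of \cite{HKP06} to
pseudo-hyperbolic varieties have accordingly been stated for morphisms
only, see \cite{JX22} and \cite[Sect.~16]{Jav20}.

In this paper we determine all families of dominant rational maps onto
a non-uniruled variety. The answer, Theorem~\ref{thm:main}, can be
summarized as follows.
\begin{itemize}
\item Every such family is obtained from a single map by the action of
  an abelian variety on an intermediate variety.
\item In particular, dominant rational maps onto $Y$ are rigid unless
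  $Y$ is swept out by rational images of one fixed abelian variety.
\end{itemize}

\begin{notation}
  Varieties are irreducible, quasi-projective and defined over $\CC$.
  The irregularity $q$ and the Kodaira dimension $\kappa$ are those of
  a smooth projective model. A \emph{family of dominant rational maps}
  from $X$ to $Y$, parametrized by a variety $T$, is a rational map $F
  : T \times X \rat Y$ such that $f_t := F(t, \cdot)$ is defined and
  dominant for every $t \in T$. A dominant rational map is
  \emph{rigid} if every family that contains it is constant.
\end{notation}

\begin{thm}\label{thm:main}
  Let $X$ and $Y$ be projective varieties, and assume that $Y$ is not
  uniruled. Let $(f_t)_{t \in T}$ be a family of dominant rational
  maps from $X$ to $Y$, with $T$ smooth. Then there exist a projective
  manifold $Z$, a morphism $a : T \to \Aut^0(Z)$ and, for all $t \in
  T$, a factorization
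  $$
  \xymatrix{
    X \ar@{-->}[r]_{\alpha} \ar@/^0.45cm/@{-->}[rrr]^{f_t} &
    Z \ar[r]_{a(t)} &
    Z \ar@{-->}[r]_{\beta} &
    Y
  }
  $$
  where
  \begin{enumerate}
  \item $\alpha$ and $\beta$ are dominant and do not depend on $t$,
  \item $\beta$ is generically finite; more precisely, $\CC(Z)$ is the
    algebraic closure of $\CC(Y)$ in $\CC(T \times X)$,
  \item $\Aut^0(Z)$ is an abelian variety.
  \end{enumerate}
\end{thm}

This gives the structure of the set of all dominant rational maps.

\begin{cor}\label{cor:space}
  Let $f : X \rat Y$ be a dominant rational map of projective
  varieties, with $Y$ not uniruled. There are finitely many
  factorizations $f = \beta_k \circ \alpha_k$ via projective manifolds
  $Z_k$ such that every family containing $f$ lies in one of the sets
  $$
  \beta_k \circ \Aut^0(Z_k) \circ \alpha_k .
  $$
  Each of these sets is parametrized bijectively by an abelian variety
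  of dimension at most $\min \{ q(X),\ \dim Y - \kappa(Y) \}$.
\end{cor}

The next corollary characterizes the targets for which the rigidity
part of the Kobayashi--Ochiai theorem holds.

\begin{cor}\label{cor:rigid}
  For any projective variety $Y$, the following are equivalent.
  \begin{enumerate}
  \item Some dominant rational map onto $Y$ is not rigid.
  \item There is a dominant, generically finite map $A \times V \rat
    Y$, where $V$ is a projective variety and $A$ is an abelian
    variety of positive dimension.
  \end{enumerate}
\end{cor}

Following \cite{JX22}, a projective variety $Y \subset \PP^r$ is
\emph{pseudo-$1$-bounded} if there is a closed subset $\Sigma
\subsetneq Y$ such that, for each smooth projective curve $C$, the
morphisms $C \to Y$ whose image is not contained in $\Sigma$ have
bounded degree. This holds if $Y$ is algebraically hyperbolic modulo a
proper closed subset. The conjectures of Lang and Vojta predict that
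such varieties are of general type, and hence predict the following
statement. Javanpeykar and Xie proved it for self-maps and for
morphisms \cite[Main Results II and IV]{JX22}.

\begin{cor}\label{cor:finite}
  If $Y$ is pseudo-$1$-bounded, then every projective variety $X$ has
  only finitely many dominant rational maps onto $Y$.
\end{cor}

If the roles of $T$ and $X$ are exchanged, Theorem~\ref{thm:main}
classifies the extremal case of Mori's bend-and-break bound.

\begin{cor}\label{cor:curves}
  Let $T$ be a smooth projective curve and $Y$ a projective variety
  that is not uniruled. Let $M \subset \Hom(T,Y)$ be a subvariety
  whose members $\varphi_m$ cover a dense subset of $Y$. Then $\dim M
  \leq \dim Y$. If equality holds, there are $Z$, $\beta$ and $a$ as
  in Theorem~\ref{thm:main}, and a birational map $\alpha : M \rat Z$,
  such that $\varphi_m(t) = \beta\bigl(a(t) \cdot \alpha(m)\bigr)$ for
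  general $(t,m)$.
\end{cor}

\begin{rem}
  Two features of \cite{HKP06} are lost for rational maps. The Kummer
  surface shows that $\beta$ need not be birational to an \'etale
  cover of the smooth variety $Y$. Also, the space of maps need not be
  smooth: several of the abelian varieties of
  Corollary~\ref{cor:space} can pass through one point, see
  Example~\ref{ex:kummer}. We make no statement about non-reduced
  parameter spaces.
\end{rem}

\begin{rem}
  The proof in \cite{HKP06} applies Miyaoka's generic semi-positivity
  theorem to a section of $f^*T_Y$. For a rational map this section
  acquires poles when $f$ is resolved, and we argue differently. A
  one-parameter family is governed by a time-dependent vector field
  $\sum \omega_j(t)\, v_j$, where the $\omega_j$ are the holomorphic
  $1$-forms on the parameter curve. The main point is that the $v_j$
  commute. We deduce this from the identity~\eqref{eq:key}. Its left
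  side is non-negative because base loci are effective, and its right
  side is non-positive by the Hodge--Riemann relations.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Step 1: Setup}

We use the following known results.

\begin{fact}[\cite{MM86, BDPP13}]\label{fact:psef}
  Let $Y$ be a projective manifold that is not uniruled. Then $K_Y$ is
  pseudo-effective. In particular, it has non-negative degree on the
  members of any family of curves that covers a dense subset of $Y$.
\end{fact}

\begin{fact}[{\cite[V.4.8 and V.4.9]{Nak04}, see also \cite{Kaw13}}]\label{fact:nak}
  Let $Y$ be a projective manifold with $K_Y$ pseudo-effective. Assume
  that for every ample divisor $B$ the numbers $h^0(Y, rK_Y + B)$, $r
  \geq 1$, are bounded. Then $\kappa(Y) = 0$.
\end{fact}

\begin{fact}[{\cite[Sect.~2]{Han88}, see also \cite[Thm.~3.8]{Bla17}}]\label{fact:han}
  Every non-uniruled projective variety is birational to a projective
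  manifold $Z$ with the following properties. Let $\Bir(Z)$ be the
  open subscheme of the Hilbert scheme of $Z \times Z$ that
  parametrizes graphs of birational maps. Then $\Bir(Z)_{\rm red}$ is
  a group scheme, its identity component is $\Aut^0(Z)$, and this is
  an abelian variety of dimension at most $q(Z)$.
\end{fact}

We call such a manifold $Z$ a \emph{Hanamura model}. In Steps 1--4 we
study families of a special kind. The general case is reduced to them
in Step~5.

\begin{notation}
  Let $T$ be a smooth projective curve of genus $g$, let $M$ be a
  smooth variety, not necessarily complete, and let $Y$ be a projective
  manifold of dimension $n$. Given a morphism $F : T \times M \to Y$,
  we write
  $$
  f_t := F(t, \cdot) : M \to Y, \qquad \varphi_m := F(\cdot, m) : T \to Y.
  $$
  We call $F$ an \emph{\'etale family} if all the maps $f_t$ are
  \'etale. They are not required to be proper. We fix a basis
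  $\omega_1, \ldots, \omega_g$ of $H^0(T, K_T)$ with $\int_T i\,
  \omega_j \wedge \bar\omega_k = \delta_{jk}$.
\end{notation}

A rational map $T \times M \rat Y$ is defined outside a set of
codimension two, which cannot dominate $M$. It therefore becomes a
morphism when $M$ is replaced by a dense open subset.

\begin{lem}\label{lem:trivial}
  Assume that $Y$ is not uniruled and that $f_{t_0}$ is a submersion
  for one point $t_0 \in T$. Then $\varphi_m^* T_Y$ is trivial for all
  $m \in M$. If $\dim M = n$, then $F$ is an \'etale family.
\end{lem}

\begin{proof}
  The derivative of $F$ gives a map $T_m M \otimes \sO_T \to
  \varphi_m^* T_Y$ that is surjective at $t_0$. Choose $n$ vectors in
  $T_m M$ whose images form a basis at $t_0$. Their wedge product is a
  non-zero section of $\varphi_m^* K_Y^{-1}$. This line bundle has
  degree $\leq 0$ by Fact~\ref{fact:psef}. Hence the section has no
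  zeros, and the images form a basis at every point of $T$.
\end{proof}

For an \'etale family, the maps $df_t$ identify $F^*T_Y$ with the
pull-back of $T_M$. The derivative of $F$ along $T$ is then an element
of $H^0(T, K_T) \otimes H^0(M, T_M)$. In other words, there are unique
regular vector fields $v_1, \ldots, v_g$ on $M$ with
\begin{equation}\label{eq:defv}
  d\varphi_m|_t = \sum_j \omega_j(t) \otimes df_t\bigl(v_j(m)\bigr).
\end{equation}
If $t$ is a local coordinate on $T$ and $\omega_j = e_j\, dt$, then the
kernel of $dF$ is spanned by
\begin{equation}\label{eq:defD}
  D := \frac{\partial}{\partial t} - \sum_j e_j v_j .
\end{equation}
The next two steps prove the following proposition.

\begin{prop}\label{prop:commute}
  If $F$ is an \'etale family and $Y$ is not uniruled, then $[v_j, v_k]
  = 0$ for all $j$ and $k$.
\end{prop}

\subsection{Step 2: Targets with a holomorphic volume form}

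In this step we prove Proposition~\ref{prop:commute} under the
assumption that there is a non-zero form $\Omega_Y \in H^0(Y, K_Y)$.
The form is allowed to have zeros. We may assume that $g \geq 1$ and $n
\geq 1$.

Let $\oM$ be a smooth projective compactification of $M$, and set $W :=
T \times \oM$. We omit pull-backs from the two factors, and we often
omit wedge signs. Holomorphic forms on $\oM$ and $W$ are closed, and we
identify them with their cohomology classes.

The form $\eta := F^*\Omega_Y$ extends holomorphically to $W$, because
the rational map $F : W \rat Y$ is defined in codimension one. Write
$$
\eta = \Omega + \sum_j \omega_j \sigma_j,
\qquad \Omega \in H^{n,0}(\oM), \quad \sigma_j \in H^{n-1,0}(\oM).
$$
Here $\Omega = f_t^*\Omega_Y$ is not zero. The contraction $\iota_D
\eta$ vanishes, and the functions $e_j$ are linearly independent.
Therefore
\begin{equation}\label{eq:sigma}
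  \sigma_j = \iota_{v_j} \Omega \quad \text{on } M.
\end{equation}
If $n = 1$, the $\sigma_j$ are constants. The $v_j$ are then constant
multiples of one rational vector field, and they commute. From now on,
let $n \geq 2$.

Put $\eps_p := i^{p^2}$, so that $\eps_p\, \xi \bar\xi$ is a positive
form for every $(p,0)$-form $\xi$. We have
\begin{equation}\label{eq:eps}
  \eps_{p+p'} = (-1)^{pp'} \eps_p \eps_{p'}
  \qquad \text{and} \qquad
  \eps_{n-1} = (-1)^n i\, \eps_n .
\end{equation}
On $H^n(\oM, \CC)$ consider the Hermitian form
$$
(\phi, \psi) := \eps_n \int_{\oM} \phi \wedge \bar\psi .
$$

\begin{fact}[{\cite[Sect.~6.3]{Voi02}}]\label{fact:HR}
  The restriction of $(\cdot, \cdot)$ to $H^{n-1,1}(\oM)$ is
  non-degenerate and has exactly $h^{n-2,0}(\oM)$ positive
  eigenvalues.
\end{fact}

Indeed, for a K\"ahler class $\vartheta$ the form is positive definite
on $\vartheta \cdot H^{n-2,0}(\oM)$, and it is negative definite on
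the orthogonal complement, which consists of the primitive classes.

Choose a birational morphism $\pi : \widetilde W \to W$ from a
projective manifold such that $\widetilde F := F \circ \pi$ is a
morphism. Let $L$ be a very ample divisor on $Y$, and let $H \in
H^{1,1}(W)$ be the class of $\pi_* \widetilde F^* L$. For $\xi \in
H^{n-1,0}(W)$ set
$$
Q(\xi) := \eps_{n-1} \int_W H^2\, \xi \bar\xi .
$$

\begin{lem}\label{lem:H}
  The class $H$ has the following properties.
  \begin{enumerate}
  \item $H \eta = 0$ in $H^{n+1,1}(W)$.
  \item $Q(\xi) \geq 0$ for all $\xi \in H^{n-1,0}(W)$. If $Q(\xi) =
    0$, then $\iota_D \xi = 0$ on $T \times M$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $\pi^*\eta = \widetilde F^* \Omega_Y$. The projection
  formula gives $H\eta = \pi_* \widetilde F^* (L \cdot \Omega_Y)$, and
  $L \cdot \Omega_Y$ lies in $H^{n+1,1}(Y) = 0$. This proves (1).

  The pull-back of a general member of $|L|$ contains no
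  $\pi$-exceptional divisor. Hence $\pi^*H = \widetilde F^*L + E$ with
  an effective divisor $E$. Let $\omega_L$ be a K\"ahler form in the
  class of $L$, and let $\Theta := \eps_{n-1} \pi^*(\xi\bar\xi)$. By
  the projection formula,
  $$
  Q(\xi) = \int_{\widetilde W} \widetilde F^*L \cdot \pi^*H \cdot \Theta
  = \int_{\widetilde W} \widetilde F^*\omega_L^2 \wedge \Theta
  + \int_E \widetilde F^*\omega_L \wedge \Theta .
  $$
  Both integrands are non-negative. If $Q(\xi) = 0$, the first one
  vanishes identically. Near a point of $T \times M$, use the
  coordinates $t, y_1, \ldots, y_n$, where the $y_k$ are pulled back
  from $Y$ and the $dy_k$ are $\omega_L$-orthonormal at the point. In
  these coordinates $D$ is the coordinate vector field of $t$. At the
  point, the first integrand is a positive multiple of $\sum
  |\xi_J|^2$, where $\xi_J$ runs over the coefficients of the
  monomials $dt \wedge dy_J$ in $\xi$. Thus $\iota_D \xi = 0$.
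\end{proof}

Since $H$ is a real class of type $(1,1)$, its K\"unneth decomposition
has the form
$$
H = \ell\tau + \lambda + P, \qquad
P = i \sum_j \bigl( \omega_j \bar\gamma_j + \gamma_j \bar\omega_j \bigr).
$$
Here $\ell$ is a real number, $\tau \in H^2(T)$ is the class of a
point, $\lambda \in H^{1,1}(\oM)$ is real, and $\gamma_j \in
H^{1,0}(\oM)$. From $i\,\omega_j\bar\omega_k = \delta_{jk}\tau$ we
obtain
\begin{equation}\label{eq:H2}
  P\omega_k = -\tau\gamma_k
  \qquad \text{and} \qquad
  H^2 = \lambda^2 + 2\lambda P
  + 2\tau \Bigl( \ell\lambda - \sum_k i\,\gamma_k\bar\gamma_k \Bigr).
\end{equation}
The classes $\lambda\Omega$ and $\gamma_j\Omega$ vanish for reasons of
type. Consequently,
$$
H\eta = \tau \Bigl( \ell\,\Omega - \sum_j \gamma_j\sigma_j \Bigr)
+ \sum_j \omega_j \bigl( \lambda\sigma_j + i\,\bar\gamma_j\Omega \bigr),
$$
and Lemma~\ref{lem:H}(1) says that
\begin{equation}\label{eq:rel}
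  \sum_j \gamma_j\sigma_j = \ell\,\Omega
  \qquad \text{and} \qquad
  \lambda\sigma_j = -i\,\bar\gamma_j\Omega \quad \text{for all } j.
\end{equation}

We want to complete each $\sigma_j$ to a form on $W$ that is
annihilated by $\iota_D$. To this end, consider the classes
$$
u_{kj} := i\,\bar\gamma_k\sigma_j \in H^{n-1,1}(\oM).
$$

\begin{lem}\label{lem:key}
  Let $\zeta_{kj} \in H^{n-2,0}(\oM)$, $1 \leq j,k \leq g$, be any
  forms with $\zeta_{kj} = -\zeta_{jk}$. Set
  $$
  \xi_j := \sigma_j + \sum_k \omega_k\zeta_{kj} \in H^{n-1,0}(W),
  \qquad
  p_{kj} := u_{kj} - u_{jk} + \lambda\zeta_{kj}.
  $$
  Then
  \begin{equation}\label{eq:key}
    \sum_j Q(\xi_j) = \sum_{j,k} (p_{kj}, p_{kj}).
  \end{equation}
\end{lem}

\begin{proof}
  Exchanging two $1$-forms in a wedge product changes its sign. For
  $\gamma, \gamma' \in H^{1,0}(\oM)$ and $\sigma, \sigma' \in
  H^{n-1,0}(\oM)$ this gives $(\bar\gamma\sigma, \bar\gamma'\sigma') =
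  -(\gamma'\sigma, \gamma\sigma')$. In particular,
  \begin{equation}\label{eq:swap}
    (u_{kj}, u_{kj}) = -(\gamma_k\sigma_j, \gamma_k\sigma_j)
    \quad \text{and} \quad
    (u_{kj}, u_{jk}) = -(\gamma_j\sigma_j, \gamma_k\sigma_k).
  \end{equation}
  Expand $Q(\xi_j)$ by means of \eqref{eq:H2} and integrate over $T$.
  With all integrals taken over $\oM$, the result is
  \begin{align*}
    Q(\xi_j) = {} & 2\ell\,\eps_{n-1} \int \lambda\,\sigma_j\bar\sigma_j
    \; - \; 2\sum_k \eps_{n-1} \int i\,\gamma_k\bar\gamma_k\,\sigma_j\bar\sigma_j \\
    & - 4 \Real \sum_k \eps_{n-1} \int \lambda\,\gamma_k\,\zeta_{kj}\,\bar\sigma_j
    \; + \; \sum_k \eps_{n-2} \int \lambda^2\,\zeta_{kj}\bar\zeta_{kj} .
  \end{align*}
  We rewrite the four integrals using \eqref{eq:eps}, \eqref{eq:rel}
  and \eqref{eq:swap}:
  \begin{align*}
    \eps_{n-1} \int \lambda\,\sigma_j\bar\sigma_j
    & = -i\,\eps_{n-1} \int \bar\gamma_j\,\Omega\,\bar\sigma_j
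    = (\Omega, \gamma_j\sigma_j), \\
    -\eps_{n-1} \int i\,\gamma_k\bar\gamma_k\,\sigma_j\bar\sigma_j
    & = -(\gamma_k\sigma_j, \gamma_k\sigma_j) = (u_{kj}, u_{kj}), \\
    -\eps_{n-1} \int \lambda\,\gamma_k\,\zeta_{kj}\,\bar\sigma_j
    & = \eps_n \int \lambda\,\zeta_{kj}\,(-i\,\gamma_k\bar\sigma_j)
    = (\lambda\zeta_{kj}, u_{kj}), \\
    \eps_{n-2} \int \lambda^2\,\zeta_{kj}\bar\zeta_{kj}
    & = (\lambda\zeta_{kj}, \lambda\zeta_{kj}).
  \end{align*}
  By \eqref{eq:rel} and \eqref{eq:swap} again,
  $$
  \ell \sum_k (\Omega, \gamma_k\sigma_k)
  = \sum_{j,k} (\gamma_j\sigma_j, \gamma_k\sigma_k)
  = -\sum_{j,k} (u_{kj}, u_{jk}).
  $$
  It follows that $\sum_j Q(\xi_j)$ equals
  $$
  \sum_{j,k} \Bigl( 2(u_{kj}, u_{kj}) - 2(u_{kj}, u_{jk})
  + 4\Real\,(\lambda\zeta_{kj}, u_{kj})
  + (\lambda\zeta_{kj}, \lambda\zeta_{kj}) \Bigr).
  $$
  Since $\zeta_{kj} = -\zeta_{jk}$, this is the expansion of the right
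  side of \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:commute} if $H^0(Y,K_Y) \ne 0$]
  Let $\zeta \in H^{n-2,0}(\oM)$ be non-zero. Then
  $\iota_D(\omega_1\zeta) \ne 0$, and Lemma~\ref{lem:H}(2) gives
  $$
  (\lambda\zeta, \lambda\zeta) = Q(\omega_1\zeta) > 0 .
  $$
  Thus $\Lambda := \lambda \cdot H^{n-2,0}(\oM)$ is a positive
  definite subspace of $H^{n-1,1}(\oM)$ of dimension $h^{n-2,0}(\oM)$.
  By Fact~\ref{fact:HR}, its orthogonal complement $\Lambda^\perp$ is
  negative definite. Note that $\lambda$ is not assumed to be nef.

  There are unique forms $\zeta_{kj}$ such that $p_{kj} \in
  \Lambda^\perp$, and uniqueness implies $\zeta_{kj} = -\zeta_{jk}$.
  For this choice the right side of \eqref{eq:key} is $\leq 0$. By
  Lemma~\ref{lem:H}(2), we conclude that $Q(\xi_j) = 0$ and $\iota_D
  \xi_j = 0$ for all $j$. The part of $\iota_D\xi_j$ that does not
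  involve $dt$ is $\sum_k e_k (\zeta_{kj} - \iota_{v_k}\sigma_j)$.
  Hence
  $$
  \iota_{v_k}\sigma_j = \zeta_{kj} \quad \text{on } M.
  $$
  The forms $\Omega$, $\sigma_j$ and $\zeta_{kj}$ are holomorphic on
  $\oM$, so they are closed. Cartan's formula for the Lie derivative
  and \eqref{eq:sigma} now give
  $$
  \iota_{[v_k, v_j]}\Omega
  = \mathcal{L}_{v_k}\sigma_j - \iota_{v_j}\mathcal{L}_{v_k}\Omega
  = d\zeta_{kj} + \iota_{v_k} d\sigma_j - \iota_{v_j} d\sigma_k = 0 .
  $$
  As $\Omega$ is a non-zero form of top degree, $[v_k, v_j] = 0$.
\end{proof}

\begin{rem}
  Closedness of holomorphic forms is the classical reason why vector
  fields on K\"ahler manifolds commute. The difficulty above is that
  the $v_j$ may have poles on $\oM$, so that the regularity of
  $\iota_{v_k}\iota_{v_j}\Omega$ has to be proved. Products of
  holomorphic forms with conjugates of holomorphic $1$-forms have been
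  studied for other purposes, for instance in \cite{CP06}.
\end{rem}

\subsection{Step 3: Arbitrary non-uniruled targets}

\begin{lem}\label{lem:kappa}
  Proposition~\ref{prop:commute} holds if $\kappa(Y) \geq 0$.
\end{lem}

\begin{proof}
  Let $s \in H^0(Y, rK_Y)$ be non-zero. Since $T$ is projective, the
  section $s_M := f_t^*s$ of $rK_M$ does not depend on $t$. After
  shrinking $M$ we may assume that $s_M$ has no zeros. Consider the
  sets of roots
  $$
  \{ \mu \in K_M \mid \mu^r = s_M \}
  \qquad \text{and} \qquad
  \{ \nu \in K_Y \mid \nu^r = s \}
  $$
  in the total spaces of the canonical bundles. The first is finite
  and \'etale over $M$; let $M'$ be one of its components. The second
  is finite over $Y$, and \'etale over the set where $s \ne 0$.

  Send $(t, \mu) \in T \times M'$ to the unique $\nu$ with $f_t^*\nu =
  \mu$. This lifts $F$ to a morphism into the \'etale locus of one
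  irreducible component of the second set. Let $Y'$ be a resolution of
  that component which is an isomorphism over the smooth locus. We
  obtain an \'etale family $T \times M' \to Y'$, whose vector fields
  are the lifts of the $v_j$. The tautological $n$-form on the total
  space of $K_Y$ pulls back to a non-zero element of $H^0(Y',
  K_{Y'})$. So Step~2 applies.
\end{proof}

To remove the assumption on $\kappa(Y)$, we follow multiplicities of
divisors along chains of the curves $\varphi_m$. This is a standard
technique. The conclusion that we draw from it is close to the results
on numerically trivial covering families in \cite{BDPP13} and
\cite{Leh15}.

\begin{lem}\label{lem:mult}
  Let $F$ be an \'etale family, let $\Delta$ be an effective divisor
  on $Y$, and set $b := \deg \varphi_m^*\sO_Y(\Delta)$. Then
  $$
  \mult_{\varphi_m(t)} \Delta \geq \mult_{\varphi_m(t_0)} \Delta - b
  \qquad \text{for all } m \in M \text{ and } t, t_0 \in T.
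  $$
\end{lem}

\begin{proof}
  Since $F$ is smooth, the multiplicity of $\Delta$ at $\varphi_m(t)$
  equals that of $F^*\Delta$ at $(t,m)$. Let $\mu$ be the order of
  vanishing of $F^*\Delta$ along $T \times \{m\}$. The leading term of
  its equation is a non-zero section of $\varphi_m^*\sO_Y(\Delta)
  \otimes \operatorname{Sym}^\mu T_m^*M$. This bundle is a direct sum
  of line bundles of degree $b$, so the section vanishes to order at
  most $b$ at each point. All multiplicities of $F^*\Delta$ along $T
  \times \{m\}$ therefore lie between $\mu$ and $\mu + b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:commute}]
  We use induction on $n$, the case $n = 0$ being trivial. Fix $t_0
  \in T$. A very general point of $Y$ lies on no rational curve. It
  therefore suffices to show that the brackets vanish at each $m_0 \in
  M$ for which $y_0 := f_{t_0}(m_0)$ lies on no rational curve.

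  Define closed subvarieties $V_0 \subset V_1 \subset \cdots \subset
  Y$ as follows. Put $V_0 := \{y_0\}$. Given $V_l$, let $N_l$ be an
  irreducible component of $f_{t_0}^{-1}(V_l)$ through $m_0$. Since
  $f_{t_0}$ is \'etale, $N_l$ dominates $V_l$ and has the same
  dimension. Let $V_{l+1}$ be the closure of $F(T \times N_l)$. Then
  either $V_{l+1} = V_l \ne Y$ for some $l$, or $V_n = Y$.

  \begin{description}
  \item[The case $V_{l+1} = V_l \ne Y$] Let $\widetilde V$ be a
    resolution of $V_l$. It is not uniruled, since otherwise a
    rational curve would pass through every point of $V_l$, including
    $y_0$. For a suitable smooth dense open subset $N \subset N_l$,
    the map $F$ induces a morphism $T \times N \to \widetilde V$ whose
    restriction to $\{t_0\} \times N$ is \'etale. This is an \'etale
    family by Lemma~\ref{lem:trivial}. The maps $df_t$ in
    \eqref{eq:defv} are injective, so the vector fields of the new
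    family are the restrictions of the $v_j$. In particular, the $v_j$
    are tangent to $N$. By induction their brackets vanish along $N$,
    and hence at $m_0$.

  \item[The case $V_n = Y$] Let $B$ be an ample divisor and $b := \deg
    \varphi_m^*B$. By Lemma~\ref{lem:trivial}, every $\Delta \in |rK_Y
    + B|$ has degree $b$ on the curves $\varphi_m$. By
    Lemma~\ref{lem:mult} and semi-continuity, $\Delta$ has
    multiplicity at least $\mult_{y_0}\Delta - lb$ at every point of
    $V_l$. Taking $l = n$, we find $\mult_{y_0}\Delta \leq nb$. A
    section of $rK_Y + B$ is thus determined by its jet of order $nb$
    at $y_0$, and
    $$
    h^0(Y, rK_Y + B) \leq \binom{nb+n}{n} \qquad \text{for all } r.
    $$
    Facts~\ref{fact:psef} and \ref{fact:nak} give $\kappa(Y) = 0$, and
    Lemma~\ref{lem:kappa} applies. \qedhere
  \end{description}
\end{proof}

\subsection{Step 4: Construction of the group action}

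\begin{prop}\label{prop:curve}
  Let $Z$ be a non-uniruled Hanamura model, $X$ a projective manifold
  and $T$ a smooth projective curve. Let $G : T \times X \rat Z$ be a
  rational map such that $g_t := G(t, \cdot)$ is dominant for general
  $t$. Assume that $\CC(Z)$ is algebraically closed in $\CC(T \times
  X)$. Then
  $$
  g_t \in \Aut^0(Z) \circ g_s
  $$
  for all $s$ and $t$ in a dense open subset of $T$.
\end{prop}

\begin{proof}
  Set $n := \dim Z$, and fix $t_0$ such that $g_{t_0}$ is dominant.
  The map $G$ induces a rational map $\mu : X \rat \Hom(T,Z)$. Let $M$
  be a smooth dense open subset of the closure of its image, on which
  evaluation at $t_0$ is a submersion. Let $F : T \times M \to Z$ be
  the evaluation morphism, so that $g_t = f_t \circ \mu$.

  The tangent space of $\Hom(T,Z)$ at $m$ is $H^0(T, \varphi_m^*T_Z)$,
  which has dimension $n$ by Lemma~\ref{lem:trivial}. Hence $\dim M =
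  n$, and $F$ is an \'etale family. The field $\CC(Z)$ is
  algebraically closed in $K := \CC(T \times M)$, because $K \subset
  \CC(T \times X)$.

  Use a non-constant rational function on $T$ as the coordinate in
  \eqref{eq:defD}. Then $D$ is a non-zero derivation of $K$. Its
  kernel is a field of transcendence degree at most $n$ that contains
  $\CC(Z)$, so it equals $\CC(Z)$. By Proposition~\ref{prop:commute},
  each $v_j$ commutes with $D$ and therefore maps $\CC(Z)$ to itself.
  This means that there are rational vector fields $w_j$ on $Z$ with
  $df_t(v_j) = w_j \circ f_t$ for all $t$. Let $Z^\circ \subset Z$ be
  the open set where all $w_j$ are regular. By \eqref{eq:defv}, every
  $\varphi_m$ solves the ordinary differential equation
  $$
  d\varphi = \sum_j \omega_j \otimes w_j(\varphi)
  $$
  on $\varphi_m^{-1}(Z^\circ)$. If $f_t(m) = f_t(m') \in Z^\circ$, then
  $\varphi_m$ and $\varphi_{m'}$ are solutions with the same initial
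  value. They agree near $t$, hence on $T$, and so $m = m'$. Thus
  every $f_t$ is birational.

  Over a dense open subset $T^\circ \subset T$, the graphs of the maps
  $f_t \circ f_{t_0}^{-1}$ form a flat family. The resulting morphism
  $T^\circ \to \Bir(Z)_{\rm red}$ has its image in one connected
  component. Fact~\ref{fact:han} gives $f_t \circ f_s^{-1} \in
  \Aut^0(Z)$ for all $s, t \in T^\circ$.
\end{proof}

\subsection{Step 5: End of proof}

We return to the setting of Theorem~\ref{thm:main}, where $T$ is a
smooth variety of any dimension. We may assume that $X$ is smooth. The
algebraic closure of $\CC(Y)$ in $\CC(T \times X)$ is a finite
extension of $\CC(Y)$, so its models are not uniruled. Let $Z$ be any
Hanamura model of this field, and put $A := \Aut^0(Z)$. The family then
factors as
$$
\xymatrix{
  T \times X \ar@{-->}[r]^-{G} & Z \ar@{-->}[r]^{\beta} & Y,
}
$$
with $\beta$ generically finite. Over a dense open subset $T^\circ
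\subset T$, the maps $g_t := G(t, \cdot)$ form a family of dominant
rational maps. Consider the set
$$
R := \{ (s,t,h) \in T^\circ \times T^\circ \times A \mid g_t = h \circ g_s \}.
$$
It is closed. Indeed, its complement is the image, under a projection,
of the open set of those $(s,t,h,x)$ for which $G(t,x)$ and $h \cdot
G(s,x)$ are defined and distinct. The projection $R \to T^\circ \times
T^\circ$ is proper since $A$ is projective, and it is injective since
the $g_s$ are dominant.

We claim that its image is dense. This is clear if $T$ is a point, so
assume that $\dim T \geq 1$. Let $U \subset T^\circ \times X$ be a
dense open set on which $(t,x) \mapsto (t, G(t,x))$ is a smooth
morphism to $T^\circ \times Z$. By the choice of $Z$, the fiber $U_z$
of $U$ over a general point $z \in Z$ is irreducible. It dominates
$T^\circ$. Embed $T^\circ$ in a projective space, and let $C \subset
T^\circ$ be a general linear section of dimension one. By Bertini's
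theorem \cite[Thm.~3.3.1]{Laz04}, the preimage of $C$ in $U_z$ is
irreducible. Irreducibility is a constructible condition on the pair
$(z, C)$. Hence, for general $C$, the restriction $C \times X \rat Z$
has irreducible general fibers, which means that $\CC(Z)$ is
algebraically closed in $\CC(C \times X)$. Apply
Proposition~\ref{prop:curve} to the smooth projective model of $C$. It
shows that the image of $R$ contains a dense subset of $C \times C$. As
$C$ varies, these subsets have dense union in $T^\circ \times T^\circ$.
This proves the claim.

The projection $R \to T^\circ \times T^\circ$ is thus proper and
bijective. With the reduced structure on $R$, it is an isomorphism by
Zariski's main theorem. Fix $s \in T^\circ$ and set $\alpha := g_s$. We
obtain a morphism $a : T^\circ \to A$ with $g_t = a(t) \circ \alpha$.
Since $T$ is smooth and $A$ is an abelian variety, $a$ extends to a
morphism on $T$. The formula
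$$
(t,x) \mapsto \beta\bigl( a(t) \cdot \alpha(x) \bigr)
$$
defines a family of dominant rational maps over all of $T$. As a
rational map on $T \times X$, it agrees with the given family. Therefore
$f_t = \beta \circ a(t) \circ \alpha$ for every $t \in T$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Proof of the Corollaries}

We begin with a remark that is used twice.

\begin{rem}\label{rem:slice}
  Let $A$ be an abelian variety that acts faithfully on a projective
  manifold $Z$. An abelian subvariety with a fixed point acts
  trivially by the rigidity lemma, so all stabilizers are finite.
  Choose a subvariety of codimension $\dim A$ in $Z$ that meets some
  orbit transversally at a point, and let $V$ be a resolution of it.
  Then the action gives a surjective, generically finite morphism $A
  \times V \to Z$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:space}]
  Only finitely many fields lie between $f^*\CC(Y)$ and its algebraic
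  closure in $\CC(X)$. Choose a Hanamura model $Z_k$ for each of them.
  This gives factorizations $f = \beta_k \circ \alpha_k$.

  Given a family that contains $f$, resolve its parameter space and
  apply Theorem~\ref{thm:main}. If $f = f_{t_1}$, replace $\alpha$ by
  $a(t_1) \circ \alpha$, so that $f = \beta \circ \alpha$. Then
  $\alpha^*\CC(Z)$ is one of the fields above. Since Step~5 works with
  any Hanamura model, we may take $Z = Z_k$, and the family lies in
  $\beta_k \circ A_k \circ \alpha_k$, where $A_k := \Aut^0(Z_k)$.

  This set is parametrized bijectively by the quotient of $A_k$ by the
  finite group $\{ h \in A_k \mid \beta_k \circ h = \beta_k \}$.
  Fact~\ref{fact:han} gives $\dim A_k \leq q(Z_k) \leq q(X)$. With $V$
  as in Remark~\ref{rem:slice}, we also have
  $$
  \kappa(Y) \leq \kappa(A_k \times V) = \kappa(V) \leq \dim Y - \dim A_k ,
  $$
  which is the second bound.
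\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
  If (2) holds, composition with the translations of $A$ deforms the
  given map. The family is not constant because the map is generically
  finite.

  Assume (1). If $Y$ is uniruled, there is a dominant, generically
  finite map $\PP^1 \times V \rat Y$, and we cover $\PP^1$ by an
  elliptic curve. Otherwise apply Theorem~\ref{thm:main} to a
  non-constant family with smooth parameter space. Then $\dim
  \Aut^0(Z) > 0$, and (2) follows from Remark~\ref{rem:slice}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
  We first show that all dominant rational maps onto $Y$ are rigid. If
  not, Corollary~\ref{cor:rigid} yields a non-constant rational map
  $\psi : A \rat Y$ from an abelian variety, with image not contained
  in $\Sigma$. Let $\Delta \ne 0$ be the pull-back of a general
  hyperplane section, and let $C \subset A$ be a smooth curve that is
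  a complete intersection of very ample divisors. For $k \geq 1$ and
  general $b \in A$, the curve $x \mapsto kx + b$, $x \in C$, avoids
  the indeterminacy locus of $\psi$ and is not mapped into $\Sigma$.
  The resulting morphism $C \to Y$ has degree $k^2 (\Delta \cdot C)$.
  These degrees are unbounded, a contradiction.

  We may assume that $X \subset \PP^N$ is smooth and of positive
  dimension. Let $\mathcal D_\delta$ be the set of dominant rational
  maps $X \rat Y \subset \PP^r$ that can be given by $r+1$ sections of
  $\sO_X(\delta)$. The tuples of sections that define such maps form a
  constructible set. Hence $\mathcal D_\delta$ is a finite union of
  families, and it is finite by rigidity. In particular, there are
  only countably many dominant rational maps $f : X \rat Y$.

  A very general linear curve section $C' \subset X$ therefore avoids
  the indeterminacy loci of all these maps, and none of them sends
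  $C'$ into $\Sigma$. By assumption, the degrees of the restrictions
  $f|_{C'}$ are bounded by some $\delta$. The pull-back under $f$ of a
  general hyperplane section is then a divisor of degree at most
  $\delta$ on $X$. Taking general cones over its components, with
  their multiplicities, we see that it is contained in a member of
  $|\sO_X(\delta)|$. Thus every $f$ lies in the finite set $\mathcal
  D_\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
  The statement is clear if the maps $\varphi_m$ are constant.
  Otherwise choose $(t,m)$ such that $\varphi_m(t)$ lies on no rational
  curve. By bend-and-break \cite[Prop.~3.1]{Deb01}, the point $m$ is
  isolated in its fiber of the evaluation map $f_t : M \to Y$. Hence
  $\dim M \leq \dim Y$.

  If equality holds, $f_t$ is dominant for this $t$, and so for all
  $t$ in a dense open subset of $T$. Apply Theorem~\ref{thm:main} to
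  this family, with $X$ a projective closure of $M$, and extend $a$ to
  $T$. For general $m$ the point $\alpha(m)$ determines $\varphi_m$,
  so $\alpha$ is birational.
\end{proof}

Finally, we show that more than one factorization may be needed in
Corollary~\ref{cor:space}.

\begin{example}\label{ex:kummer}
  Let $B$ be the Jacobian of a general curve of genus two, let $Y$ be
  its smooth Kummer surface, and let $\rho_1 : B \rat Y$ be the
  quotient map. The associated double cover of $Y$ is branched along
  the sixteen exceptional curves. The self-duality of the Kummer
  quartic gives an automorphism $\theta$ of $Y$ that takes these
  curves to the sixteen tropes, see \cite{Keu97}. Thus $\rho_1$ and
  $\rho_2 := \theta \circ \rho_1$ define different quadratic extensions
  of $\CC(Y)$. Let $X$ be a projective model of their compositum. We
  obtain a map $f : X \rat Y$ with two factorizations $f = \rho_k
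  \circ \alpha_k$, and two families
  $$
  F_k : B \times X \rat Y, \qquad
  F_k(b,x) = \rho_k\bigl( b + \alpha_k(x) \bigr), \qquad k = 1,2.
  $$
  Both contain $f$, and each is parametrized injectively by $B$.

  Suppose that one family contained both. By
  Corollary~\ref{cor:space}, we may assume that it is parametrized
  injectively by an abelian variety $A'$ of dimension at most two. The
  two injections $B \to A'$ have closed graphs, as in Step~5, so they
  are isomorphisms of varieties. Then $F_1$ and $F_2$ differ by an
  automorphism of the variety $B$, and they have isomorphic Stein
  factorizations over $Y$. But their Stein factorizations are given by
  $\rho_1$ and $\rho_2$, a contradiction. So two distinct maximal
  families of dominant rational maps pass through $f$.
\end{example}

\begin{thebibliography}{BDPP13}

\bibitem[BJR26]{BJR26} F.~Bartsch, A.~Javanpeykar and E.~Rousseau,
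  \emph{The theorem of Maehara--Severi for maps of general type},
  arXiv:2602.02314.

\bibitem[Bla17]{Bla17} J.~Blanc, \emph{Algebraic structures of groups
    of birational transformations}, Proc. Sympos. Pure Math.
  \textbf{94} (2017); arXiv:1509.00271.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and
  T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler
    manifold and varieties of negative Kodaira dimension}, J.
  Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CP06]{CP06} A.~Causin and G.~P.~Pirola, \emph{Hermitian
    matrices and cohomology of K\"ahler varieties}, Manuscripta Math.
  \textbf{121} (2006), 157--168.

\bibitem[Deb01]{Deb01} O.~Debarre, \emph{Higher-dimensional algebraic
    geometry}, Universitext, Springer, 2001.

\bibitem[GP08]{GP08} L.~Guerra and G.~P.~Pirola, \emph{On the
    finiteness theorem for rational maps on a variety of general
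    type}, arXiv:0807.2980.

\bibitem[Han88]{Han88} M.~Hanamura, \emph{Structure of birational
    automorphism groups, I: non-uniruled varieties}, Invent. Math.
  \textbf{93} (1988), 383--403.

\bibitem[HKP06]{HKP06} J.-M.~Hwang, S.~Kebekus and T.~Peternell,
  \emph{Holomorphic maps onto varieties of non-negative Kodaira
    dimension}, J. Algebraic Geom. \textbf{15} (2006), 551--561.

\bibitem[HP07]{HP07} J.-M.~Hwang and T.~Peternell, \emph{Holomorphic
    maps onto K\"ahler manifolds with non-negative Kodaira dimension},
  J. Korean Math. Soc. \textbf{44} (2007); arXiv:math/0610514.

\bibitem[Jav20]{Jav20} A.~Javanpeykar, \emph{The Lang--Vojta
    conjectures on projective pseudo-hyperbolic varieties},
  arXiv:2002.11981.

\bibitem[JX22]{JX22} A.~Javanpeykar and J.~Xie, \emph{Finiteness
    properties of pseudo-hyperbolic varieties}, Int. Math. Res. Not.
  (2022); arXiv:1909.12187.

\bibitem[Kaw13]{Kaw13} Y.~Kawamata, \emph{On the abundance theorem in
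    the case of numerical Kodaira dimension zero}, Amer. J. Math.
  \textbf{135} (2013), 115--124.

\bibitem[Keu97]{Keu97} J.~Keum, \emph{Automorphisms of Jacobian Kummer
    surfaces}, Compositio Math. \textbf{107} (1997), 269--288.

\bibitem[KO75]{KO75} S.~Kobayashi and T.~Ochiai, \emph{Meromorphic
    mappings onto compact complex spaces of general type}, Invent.
  Math. \textbf{31} (1975), 7--16.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic
    geometry I}, Springer, 2004.

\bibitem[Leh15]{Leh15} B.~Lehmann, \emph{Numerical triviality and
    pseudo-effective divisors}, J. Reine Angew. Math. \textbf{702}
  (2015).

\bibitem[Mae83]{Mae83} K.~Maehara, \emph{A finiteness property of
    varieties of general type}, Math. Ann. \textbf{262} (1983),
  101--123.

\bibitem[MM86]{MM86} Y.~Miyaoka and S.~Mori, \emph{A numerical
    criterion for uniruledness}, Ann. of Math. \textbf{124} (1986),
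  65--69.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and
    abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of
  Japan, 2004.

\bibitem[Voi02]{Voi02} C.~Voisin, \emph{Hodge theory and complex
    algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
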